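\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Birational endomorphisms of the plane and moves on zigzags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the birational endomorphisms of the affine plane. They are exactly the maps obtained from the line at infinity by blowing up, blowing down and two further elementary moves, with the divisor at infinity remaining a chain throughout. The same moves generate all birational morphisms between Gizatullin surfaces. We also give a birational endomorphism all of whose missing curves are singular.
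\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of any characteristic. A polynomial map $\varphi=(f,g)\colon\A^2\to\A^2$ is a \emph{birational endomorphism} if $k(f,g)=k(x,y)$. An irreducible curve in the target is a \emph{missing curve} if it meets the image of $\varphi$ in a finite set. Automorphisms have no missing curves, and the map $(x,xy)$ has one.

The problem of describing all birational endomorphisms goes back to Abhyankar's seminar in the early 1970s, where it was asked whether $(x,xy)$ and the automorphisms generate them. Russell found a counterexample \cite[4.7]{DaiBir}, and Daigle \cite{DaiBir,DaiLoc} began a systematic study by means of weighted graphs. Shpilrain and Yu \cite{SYu} gave an algorithm that recognises composites of $(x,xy)$ and automorphisms. Cassou-Nogu\`es and Russell \cite{CRu} constructed a family of further examples using affine ruled surfaces.

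The components of birational endomorphisms are the good field generators of Russell \cite{RusGoo}. Neumann and Norbury \cite{NNo} classified those of simple type and drew attention to the general problem. Their polynomials reappear in the work of Cassou-Nogu\`es and Daigle \cite{CDa}, who classified the endomorphisms whose missing curves are all straight lines in some coordinate system. The same paper shows that any set which generates the monoid of birational endomorphisms together with the automorphisms has unbounded degree and the cardinality of $k$. It describes the task of finding all irreducible elements as ``probably hopeless''.

Here we classify all birational endomorphisms, with no assumption on the missing curves. Two simple kinds of factor are enough, provided the intermediate surfaces are allowed to be any affine surfaces that can be completed by a chain of rational curves. The idea of passing through surfaces other than the plane comes from \cite{CRu}. Our main tool is a path in the dual tree of a resolution, as in the work of Danilov and Gizatullin \cite{DGi}, Lamy \cite{Lam}, and Dubouloz and Lamy \cite{DLa} on isomorphisms. The new step is to build, at each vertex of this path, a boundary that takes some of its branches from the source and the others from the target.

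A \emph{zigzag} is a pair $(Z,D)$, where $Z$ is a smooth projective surface and $D$ is a normal crossing chain of smooth rational curves whose intersection form is not negative semidefinite. We write $[n_1,\dots,n_r]$ for its sequence of self-intersection numbers, or \emph{weights}. We do not distinguish zigzags that differ by blow-ups and blow-downs away from $D$. The normal affine surface $X(D)=\Spec\cO(Z-D)$ is called a \emph{Gizatullin surface}. We use the following moves.
\begin{itemize}
\item[(0)] Blow up a point of $D$ in such a way that the total transform is still a chain, or contract a $(-1)$-component of $D$.
\item[(1)] Blow up a smooth point of $D$ and keep only the strict transform of $D$. This lowers one weight by $1$.
\item[(2)] Omit an end component from $D$, leaving $Z$ unchanged.
\end{itemize}
Move (1) is Fujita's half-point attachment \cite{Fuj}. A \emph{walk} is a finite sequence of moves in which every chain is a zigzag. Move (0) does not change $X(D)$. Moves (1) and (2) make the ring $\cO(Z-D)$ smaller, so every walk defines a birational morphism of Gizatullin surfaces. The classification is as follows.

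\begin{thm}\label{th:summary}
Consider walks that start at $(\bbP^2,L_\infty)$, where $\bbP^2-L_\infty=\Spec k[x,y]$.

{\rm(i)} If the walk ends at a zigzag $(Z,D)$ of type $[1]$, then $H^0(Z,\cO(D))$ is a three-dimensional space of polynomials. For every basis $1,f,g$ of it, $(f,g)$ is a birational endomorphism.

{\rm(ii)} Every birational endomorphism of $\A^2$ arises in this way.

{\rm(iii)} Every walk, with arbitrarily chosen centres, can be continued so as to end at a zigzag of type $[1]$.
\end{thm}

For automorphisms only move (0) occurs, and (ii) is then the statement behind the geometric proofs of the theorem of Jung and van der Kulk.

The other moves can be grouped so that there is one group for each missing curve. A \emph{pruning} is either a succession of moves (2) at one end of the chain, or a succession of moves (1) on one component, each after the first being centred where that component meets the previous exceptional curve. The morphism defined by a pruning has exactly one missing curve. We write $\cO_M$ for the valuation ring of a curve $M$.

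\begin{thm}\label{th:order}
The missing curves $M_1,\dots,M_q$ of a birational endomorphism $\varphi$ can be numbered so that every
\[X_i=\Spec\big(k[x,y]\cap\cO_{M_1}\cap\dots\cap\cO_{M_i}\big)\]
is a Gizatullin surface and $\varphi$ is a composite of prunings
\[\A^2=X_0\to X_1\to\dots\to X_q=\A^2 .\]
There is no factorization into fewer prunings, and any two factorizations into $q$ prunings differ only in the numbering of the missing curves.
\end{thm}

Over $\bbC$ this means, by \cite{Dub}, that $k[f,g]$ is reached from $k[x,y]$, one missing curve at a time, through rings that each carry two locally nilpotent derivations with different kernels.

We prove the factorization for all birational morphisms between Gizatullin surfaces (Theorem \ref{th:main}). The classification is by walks and their parameters, and we do not give a closed formula for $f$ and $g$. Different walks can define the same map. In Section \ref{sec:diag} we remove this redundancy: each map has a canonical diagram, and the maps with a given diagram form one irreducible family with a rational parameter space. The diagram also decides whether the map is irreducible.

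One might hope that morphisms preserving a ruling by affine lines would suffice as factors. They do not.

\begin{thm}\label{th:example}
Put $s=1+x^2y^5$ and $h=s^2-xy^3$. Then $(u,v)=(xyh^2,\;xsh^3)$ is a birational endomorphism whose missing curves are the two singular curves
\[v^2=u^3\qquad\text{and}\qquad v^3=u^3v+u^5 .\]
It is not a composite of ruling-preserving birational morphisms between normal affine surfaces.
\end{thm}

\section{Resolution}\label{sec:res}
A \emph{tree} on a smooth projective surface $W$ is a connected simple normal crossing divisor with rational components whose dual graph has no cycles. We treat trees as sets of components when forming differences and intersections. A tree $S$ is \emph{big} if its intersection form is not negative semidefinite. Put $R(S)=\cO(W-S)$ and $X(S)=\Spec R(S)$. Bigness and the ring $R(S)$ are unchanged if we blow up a point and replace $S$ by its reduced total transform. The next lemma is standard.

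\begin{lemma}\label{le:big}
If $S$ is big, then $X(S)$ is a normal affine surface, and $W-S\to X(S)$ is a proper birational morphism which contracts exactly the complete curves. The components of $S$ are exactly the curves of $W$ along which some element of $R(S)$ has a pole.
\end{lemma}
\begin{proof}
The largest eigenvalue of the intersection matrix is positive. Since $S$ is connected, the Perron--Frobenius theorem gives it an eigenvector with positive entries. A nearby rational vector yields an effective divisor $H$ with support $S$ and $H\cdot C>0$ for each component $C$. Thus $H$ has ample normal bundle. By \cite[III.4.2]{Har}, a multiple of $H$ is base point free and defines a birational morphism onto a normal projective surface, under which $S$ is the preimage of an ample divisor. The complement of that divisor is $X(S)$. A general section of the multiple gives a function with a pole along every component of $S$.
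\end{proof}

For a birational morphism $X\to X'$ of normal affine surfaces, a curve of $X'$ is missing exactly when its valuation has no centre on $X$. The ring $\cO(X')$ is the intersection of the valuation rings of the curves of $X'$, so
\begin{equation}\label{eq:krull}
\cO(X')=\cO(X)\cap\bigcap_{M\text{ missing}}\cO_M .
\end{equation}

Let $S'\subset S$ be big trees. We call the connected components of $S-S'$ \emph{feathers}, borrowing a word from the theory of Gizatullin surfaces. Since $S$ has no cycles, each feather contains exactly one curve that meets $S'$. We call this curve its \emph{stem}.

\begin{lemma}\label{le:stem}
The missing curves of $X(S)\to X(S')$ are the images of the stems.
\end{lemma}
\begin{proof}
By Lemma \ref{le:big}, the curves of $X(S')$ correspond to the curves of $W$ that meet $S'$ without being contained in it. By the same lemma, such a curve has no centre on $X(S)$ if and only if it is a component of $S$.
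\end{proof}

In particular a pruning has exactly one missing curve, as claimed above.

From here until the end of Section \ref{sec:fact} we fix zigzags $(Z,D)$ and $(Z',D')$ and a birational morphism $\varphi\colon X(D)\to X(D')$. Resolve it by birational morphisms
\[Z\xleftarrow{\ \rho\ }W\xrightarrow{\ \rho'\ }Z'\]
with $W$ smooth and projective. We take the resolution \emph{minimal}, meaning that no $(-1)$-curve of $W$ is contracted by both $\rho$ and $\rho'$. Put
\[T=\rho^{-1}(D),\qquad T'=\rho'^{-1}(D').\]
These are big trees with $R(T')\subset R(T)$, so $T'\subset T$ by Lemma \ref{le:big}. Feathers will be those of this pair.

Since $T'$ is big, it is not contracted by $\rho$. Hence it contains the strict transform $P$ of some component of $D$. Let $Q\subset T'$ be the strict transform of some component of $D'$. We fix $P$ and $Q$, which may coincide.

\section{Branches}\label{sec:branch}
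A \emph{branch} of a tree $S$ at a component $V$ is a connected component of $S-V$.

Let $B$ be a branch of $T$ at $V$ that does not contain $P$. Its \emph{source reduction} is obtained by successively contracting $\rho$-exceptional $(-1)$-curves of $B$ for as long as possible. Each surface in this process dominates $Z$, so the image of $T$ remains a tree. Two $\rho$-exceptional $(-1)$-curves are always disjoint, so the result does not depend on the order of the contractions. It may be empty.

In the same way, a branch of $T'$ that does not contain $Q$ has a \emph{target reduction}, defined using $\rho'$. If $V\subset T'$ and $B$ is a branch of $T$ at $V$, then $B\cap T'$ is either a branch of $T'$ or empty. In the second case we declare its target reduction to be empty. Distinct branches at $V$ are disjoint, so contractions in them can be made independently.

\begin{lemma}\label{le:chain}
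The source reduction of a branch of $T$ at $V$ not containing $P$ is empty or is a chain that meets $V$ in an end component. At most one of these reductions is non-empty if $V\ne P$, and at most two are if $V=P$. The same holds for $T'$, $Q$ and target reductions.
\end{lemma}
\begin{proof}
The statement concerns $\rho$ alone, and we use induction on the number of blow-ups in $\rho$. It is clear for the chain $D$. Blow-ups away from the boundary change nothing, so suppose the last exceptional curve $E$ belongs to $T$.

Let $V\ne E$. If $E$ lies in the branch at $V$ containing $P$, then the last blow-up does not affect the other branches. If $E$ lies in another branch, we may begin the reduction of that branch by contracting $E$. In both cases induction applies.

Let $V=E$. If the centre was a smooth point of the boundary, the only branch at $E$ contains $P$. Otherwise the centre was the intersection of two components. Let $U$ be the one farther from $P$, so that $U\ne P$. There is then one branch at $E$ not containing $P$. It consists of $U$ and the branches at $U$ not containing $P$. Reducing the latter first gives a chain with end $U$, by the previous case. Further contractions leave a chain attached to $E$ at an end, or nothing.
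\end{proof}

Let $B$ be a branch of $T$ at $V$ not containing $P$, and let $U$ be its component that meets $V$. Write $B^\flat$ for the result of source-reducing the branches at $U$ that lie in $B$. By Lemma \ref{le:chain}, $B^\flat$ is a chain with end $U$. It contracts further to the source reduction of $B$.

\begin{lemma}\label{le:empty}
Suppose that the source reduction of $B$ is empty.

{\rm(i)} The chain $B^\flat$ is created by $j\ge1$ blow-ups over one point of $V$, each centred on the strict transform of $V$.

{\rm(ii)} Suppose also that $V\subset T'$, that $B$ does not contain $Q$, and that the target reduction of $B\cap T'$ is empty. Then $B$ is a feather.
\end{lemma}
\begin{proof}
(i) All components of $B^\flat$ are $\rho$-exceptional, so by construction only $U$ can be a $(-1)$-curve. The contraction of $B^\flat$ therefore begins with $U$. Within the chain this changes only the weight of the next curve, which now meets $V$ and must be contracted next. Continuing in this way proves (i).

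(ii) If $B\cap T'$ were non-empty, it would contain a $\rho'$-exceptional $(-1)$-curve, since it reduces to nothing. Every component of $B$ is $\rho$-exceptional, so this contradicts the minimality of $W$.
\end{proof}

\section{The factorization}\label{sec:fact}
A \emph{position} $(S,\pi)$ consists of a tree $S$ with $T'\subset S\subset T$ and a succession $\pi$ of contractions of $(-1)$-components which turns $S$ into a chain. Since $S$ contains $T'$ it is big, so $\pi(S)$ is a zigzag with ring $R(S)$. If two positions have the same tree and one contraction factors through the other, then their zigzags are related by moves (0).

Let $B$ be a branch of $T$ at a component of $T'$. We say that $B$ is in \emph{source form} in $(S,\pi)$ if $B\subset S$ and $\pi$ acts on it as the source reduction. We say that it is in \emph{target form} if $B\cap S=B\cap T'$ and $\pi$ acts on this as the target reduction.

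\begin{prop}\label{pr:exchange}
Let $(S,\pi)$ be a position and $V$ a component of $T'$ not contracted by $\pi$. Let $B_1,\dots,B_r$ be branches of $T$ at $V$ that contain neither $P$ nor $Q$ and are in source form. Suppose that changing all of them to target form gives another position. Then there is a walk from the first zigzag to the second, made of moves {\rm(0)} and prunings, in which the prunings remove the feathers contained in $B_1\cup\dots\cup B_r$ one at a time.
\end{prop}
\begin{proof}
We use induction on the total number of components of the $B_i$. Let $s_i$ be $0$ or $1$ according as the source reduction of $B_i$ is empty or not. Define $t_i$ likewise for the target reduction of $B_i\cap T'$.

Changing $B_i$ to target form adds $t_i-s_i$ to the valency of $V$. Change the branches one at a time, in order of increasing $t_i-s_i$. The valency first falls and then rises. It is at most $2$ at the beginning and at the end, so it is at most $2$ throughout. By Lemma \ref{le:chain} every stage is therefore a position. It remains to realise the change of a single branch $B$, with numbers $s$ and $t$. Let $U$ be the component of $B$ that meets $V$.

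\emph{Case 1: $s=t=0$.} By Lemma \ref{le:empty}(ii), $B$ is a feather. In the current zigzag it has been contracted to a smooth point of the chain, lying on $V$. By Lemma \ref{le:empty}(i), a pruning made of $j$ moves (1) at this point creates $B^\flat$ and leaves it out of the boundary. The result differs from the required zigzag only by the contraction $B\to B^\flat$, which takes place away from the boundary.

\emph{Case 2: $s=1$ or $t=1$.} The valency of $V$ is at most $2$ both before and after the change. Hence at most one other branch at $V$ survives in the current zigzag. We therefore still have a position if we contract $B$ only as far as $B^\flat$, and we reach this position by moves (0).

If $U\not\subset T'$, then $B$ is a feather. We omit the terminal subchain $B^\flat$ by moves (2). This is a pruning, and it gives the required zigzag as in Case 1.

If $U\subset T'$, consider the branches of $T$ at $U$ that lie in $B$. They contain neither $P$ nor $Q$, they are in source form, and together they have fewer components than $B$. Since $U\ne Q$, Lemma \ref{le:chain} shows that at most one of them survives in target form, and that it is then a chain attached at an end. So changing them all to target form gives a position, and by induction we reach it by a walk of the required kind. Moves (0) now complete the target reduction of $B\cap T'$.

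Finally, each chain occurring in the course of a pruning either contains the zigzag at which the pruning ends or differs from it by one larger weight. So it is a zigzag too.
\end{proof}

\begin{thm}\label{th:main}
Every birational morphism $\varphi\colon X(D)\to X(D')$ of Gizatullin surfaces is defined by a walk from $(Z,D)$ to $(Z',D')$. The walk can be chosen to consist of moves {\rm(0)} and prunings whose missing curves are, as valuations, exactly the missing curves of $\varphi$, each occurring once.
\end{thm}
\begin{proof}
Let $P=V_0,V_1,\dots,V_n=Q$ be the path from $P$ to $Q$ in $T'$. Let $B_i^-$ be the branch of $T$ at $V_i$ containing $P$, and $B_i^+$ the one containing $Q$. There is no $B_0^-$ and no $B_n^+$. Call the remaining branches at $V_i$ \emph{lateral}. Define $\Pi_i$ and $\Pi_i^*$ by keeping $V_i$ and putting the branches at $V_i$ in the following forms:
\[
\begin{array}{c|ccc}
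 & B_i^- & \text{lateral branches} & B_i^+\\ \hline
\Pi_i & \text{target} & \text{source} & \text{source}\\
\Pi_i^* & \text{target} & \text{target} & \text{source}
\end{array}
\]

Both are positions. Indeed, in $\Pi_i$ with $i>0$, Lemma \ref{le:chain} shows that the branches in source form contribute at most one chain, and $B_i^-$ contributes at most one more. For $i=0$ the branches in source form contribute at most two chains, and there is no $B_0^-$. The argument for $\Pi_i^*$ is the same with source and target exchanged. Proposition \ref{pr:exchange} now gives a walk from $\Pi_i$ to $\Pi_i^*$ which removes the feathers in the lateral branches at $V_i$.

Let $i<n$. The positions $\Pi_i^*$ and $\Pi_{i+1}$ have the same tree. It agrees with $T'$ on the $V_i$ side of the point $V_i\cap V_{i+1}$, and with $T$ on the other side. In this tree, apply target reduction to the branches at $V_i$ not containing $Q$, and source reduction to the branches at $V_{i+1}$ not containing $P$. Since $V_i\ne Q$ and $V_{i+1}\ne P$, Lemma \ref{le:chain} shows that the result is a chain. Completing the source reduction of $B_i^+$ contracts this chain to $\Pi_i^*$. Completing the target reduction of $B_{i+1}^-\cap T'$ contracts it to $\Pi_{i+1}$. Thus $\Pi_i^*$ and $\Pi_{i+1}$ are related by moves (0).

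In $\Pi_0$ all $\rho$-exceptional components of $T$ are contracted, so its zigzag is $(Z,D)$. Likewise the zigzag of $\Pi_n^*$ is $(Z',D')$. Every feather lies in exactly one lateral branch, so the concatenated walk removes each feather by exactly one pruning. Lemma \ref{le:stem} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:summary}]
(i) The surface $Z$ is rational, so $H^1(Z,\cO)=0$. The sequence $0\to\cO\to\cO(D)\to\cO_{\bbP^1}(1)\to0$ then shows that $|D|$ is a base point free net. As $D^2=1$, it defines a birational morphism to $\bbP^2$ under which $D$ is the preimage of a line. Hence $R(D)=k[f,g]$, and this is a subring of $k[x,y]$ with the same field of fractions.

(ii) Apply Theorem \ref{th:main} to the lines at infinity of the source and the target.

(iii) Contract $(-1)$-components until none remain. A chain with all weights $\le-2$ is negative definite, so some weight is now $\ge0$. If a weight is positive, omit all other components by moves (2) and lower that weight to $1$ by moves (1). Otherwise there is a component of weight $0$, which must have a neighbour, and moves (2) lead to a zigzag $[0,m]$. Blow up a point of its first curve and contract the strict transform of that curve. This gives $[0,m-1]$ if the point is the node and $[0,m+1]$ if it is not. So we can reach $[0,-1]$, and then $[1]$.
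\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
Number the missing curves in the order given by Theorem \ref{th:main}. The description of $X_i$ follows from \eqref{eq:krull}.

Now take any factorization of $\varphi$ into prunings and any missing curve $M$ of $\varphi$. Consider the first surface of the factorization on which the valuation $M$ has a centre. This centre maps onto $M$, so it is a curve, and it is the missing curve of the pruning that leads to this surface. Each pruning has only one missing curve, so there are at least $q$ prunings. If there are exactly $q$, their missing curves are the $M_i$ in some order, and \eqref{eq:krull} determines the intermediate rings.
\end{proof}

\section{Diagrams}\label{sec:diag}
Let $\varphi=(f,g)$ be a birational endomorphism, and take $D$ and $D'$ to be the two lines at infinity. The minimal resolution $W$ and the curves $P$ and $Q$ then involve no choices. The \emph{diagram} of $\varphi$ is the weighted dual graph of $T$, with $T'$, $P$ and $Q$ marked. All centres of $\rho$ lie at infinity, and $\rho$ contracts every component of $T$ except $P$. So minimality says that
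\begin{equation}\label{eq:min}
\text{each $(-1)$-component of $T$ is $P$, $Q$ or a stem.}
\end{equation}
By \eqref{eq:krull}, the span of $1,f,g$ is recovered by linear conditions. It consists of the polynomials that are regular along the stems and have at most a simple pole along $Q$.

\begin{lemma}\label{le:shape}
Every feather of the diagram is a chain with its stem at one end.
\end{lemma}
\begin{proof}
By \eqref{eq:min}, the branches at a stem that lie in its feather equal their own source reductions. Apply Lemma \ref{le:chain}.
\end{proof}

\subsection{Parameter spaces}
The diagram determines the combinatorial type of the sequence of blow-ups $\rho$, up to the order of independent blow-ups. Call a centre \emph{free} if it is a smooth point of the boundary when it is blown up. The following is the counterpart of the connectedness of the moduli spaces in \cite{NNo}.

\begin{thm}\label{th:moduli}
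The birational endomorphisms with a given diagram, taken up to affine transformations of the target, are parametrised finite-to-one by a smooth irreducible rational variety. Its dimension is the number of free centres.
\end{thm}
\begin{proof}
Fix an order for the blow-ups. A centre that is not free is determined by the previous ones. A free centre is any point of a prescribed component other than its nodes. The space of choices is therefore a tower of dense open subsets of Zariski locally trivial $\bbP^1$-bundles, with one stage for each free centre.

Every choice gives trees $T'\subset T$ with the prescribed weights. Thus $T'$ contracts to $Q$ with $Q^2=1$, and we obtain a birational endomorphism as in Theorem \ref{th:summary}(i). This resolution of it is minimal by \eqref{eq:min}, so it has the given diagram. Conversely, an endomorphism with this diagram determines the choices up to a symmetry of the diagram.
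\end{proof}

\subsection{Irreducible endomorphisms}
Factorizations of $\varphi$ into two birational endomorphisms correspond to polynomial rings $C$ with $k[f,g]\subset C\subset k[x,y]$. A non-invertible $\varphi$ is \emph{irreducible} if there is no such $C$ other than the two extremes.

Call a tree $S$ with $T'\subset S\subset T$ a \emph{truncation}. By Lemma \ref{le:shape}, it is given by choosing an initial segment of each feather. The surface $X(S)$ is a plane exactly when blow-ups and blow-downs turn $S$ into $[1]$. This depends only on the weighted graph of $S$, and is decided by Morrow's list \cite{Mor}; see also \cite[Lemma 3.1]{NNo}. We call such a truncation \emph{planar}.

\begin{thm}\label{th:irred}
The map $S\mapsto R(S)$ is a bijection from the planar truncations to the polynomial rings between $k[f,g]$ and $k[x,y]$. Thus a non-invertible $\varphi$ is irreducible if and only if $T'$ and $T$ are its only planar truncations.
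\end{thm}
\begin{proof}
The map is injective by Lemma \ref{le:big}. Let $C$ be an intermediate polynomial ring. Resolving the map from $W$ to a projective closure of $\Spec C$, we find a blow-up $W_1\to W$ over $T$ and a tree $S$ on $W_1$, lying between the total transforms of $T'$ and $T$, with $R(S)=C$. Among all such pairs $(W_1,S)$ choose one with the fewest blow-ups. We must show that $W_1=W$.

If not, let $E$ be the last exceptional curve, so $E^2=-1$. If $E$ belonged to $S$ or were disjoint from $S$, we could contract it without changing $R(S)$. So by Lemma \ref{le:stem}, $E$ gives a missing curve $M$ of $\A^2\to\Spec C$. An equation of $M$ is a non-constant element of $k[x,y]$, so it vanishes on a curve of $\A^2$. Since $M$ is missing, this curve is contracted to a point $p\in M$.

The proper birational morphism $W_1-S\to\Spec C$ of smooth surfaces is a succession of blow-downs. Let $Y$ be the result of performing them on $W_1$. The morphism from $W_1$ to the target $\bbP^2$ factors through $Y$ and contracts $E$. Hence the image of $E$ on $Y$ has self-intersection $\le-1$. But $W_1\to Y$ blows up the point $p$ of this image, so $E^2\le-2$. This is a contradiction.
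\end{proof}

\subsection{The last missing curve}
Theorem \ref{th:example} shows that no missing curve need be smooth. Nevertheless, one of them is always simple at infinity. For links at infinity we refer to \cite{NeuCom}.

\begin{cor}
Every non-invertible birational endomorphism of $\bbC^2$ has a missing curve whose link at infinity is a torus knot, possibly trivial.
\end{cor}
\begin{proof}
The last pruning in Theorem \ref{th:order} ends at a zigzag for the target plane. The curve $M_q$ meets this zigzag once, transversally, at a smooth point $p$ lying on a component $V$. The sphere at infinity is the boundary of the plumbing on the zigzag, and the link of $M_q$ is the circle fibre over $p$. Choose a circle in $V$ through $p$ that avoids the nodes and has at most one node on each side. Since the zigzag is a chain, the torus over this circle splits the sphere into two solid tori. The knot lies on this torus.
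\end{proof}

\section{Examples}
We write $\sim$ for a sequence of moves (0), and an arrow for a sequence of the other moves. The map $(x,xy)$ is given by the walk
\[[1]\sim[0,-2,-1]\xrightarrow{(2)}[0,-2]\sim[1].\]
The omitted curve has coordinate $w=xy$. Suppose that, before omitting anything, we make moves (1) on this curve at distinct non-zero points $c_1,\dots,c_{n-1}$. We obtain the surface $xz=w\prod(w-c_i)$, with zigzag $[0,-2,-n]$. The walks
\[[1]\sim[0,-2,-1]\xrightarrow{(1)}[0,-2,-n]\sim[0,-2,-n]\xrightarrow{(2)}[0,-2]\sim[1]\]
include the maps that embed the plane in this surface, apply an arbitrary automorphism of the surface, and project to $(x,w)$.

A birational morphism $X\to X'$ \emph{preserves a ruling} if there is a morphism from $X'$ to a curve whose generic fibre is an affine line, and $X\to X'$ is an isomorphism over that fibre. The factors in the examples above have this property.

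\begin{proof}[Proof of Theorem \ref{th:example}]
Put $G=v^2-u^3$ and $H=vG-u^5$. Then
\[G=x^2h^6(s^2-xy^3)=x^2h^7,\qquad H=x^3h^{10}(s-x^2y^5)=x^3h^{10},\]
and therefore
\[x=H^7/G^{10},\qquad y=uG^4/H^3 .\]
So the map is birational, and it is an isomorphism over $\{GH\ne0\}$. The preimage of $\{GH=0\}$ is $\{xh=0\}$, which is sent to the origin. The polynomials $G$ and $H$ are irreducible, because their weighted leading forms $v^2-u^3$ and $v^3-u^5$ are. Thus they define the missing curves, and both curves are singular at the origin.

In any factorization through normal affine surfaces, the last non-invertible factor has a missing curve by \eqref{eq:krull}. This curve is also missing for the composite, so it is singular. If the factor preserved a ruling, the curve would be a component of a fibre of that ruling of $\A^2$. But the ruling extends to a $\bbP^1$-fibration on a smooth completion, and all components of its fibres are smooth.
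\end{proof}

The last irreducible factor of this map has its missing curves among the same two curves, so there are irreducible examples as well.

We finish with the walk for this map, taking $k=\bbC$. It is
\begin{align*}
[1]&\sim[0,-2,-2,-4,-1,-2,-2]\xrightarrow{(2)}[0,-2,-2,-4]\\
&\sim[-2,-2,0,-2]\xrightarrow{(1)}[-2,-2,-1,-2]\sim[1].
\end{align*}
The first pruning is toric. Its stem is the monomial valuation with values $7$ and $-3$ on $x$ and $y$, and it leads to
\[X_1=\Spec\bbC[x,\,xy,\,xy^2,\,x^3y^7].\]
This is a cyclic quotient of order $7$ of the plane with coordinates $\xi=x^{1/7}$ and $\eta=y\xi^3$. The middle moves (0) realise the automorphism of $X_1$ that replaces $\xi$ by $\zeta=\xi+\eta^5$. In the coordinates $\zeta,\eta$ the zigzag $[-2,-2,0,-2]$ is toric, and $\zeta^2/\eta^3$ is a coordinate on its curve of weight $0$. Move (1) at the point $\zeta^2=\eta^3$ of this curve leads to the ring generated by
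\[u=\eta(\zeta^2-\eta^3)^2,\qquad v=\zeta(\zeta^2-\eta^3)^3 .\]

\end{document}
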